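\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\leK}{\le_K}
\newcommand{\cs}{2^{\omega}}
\setlist[enumerate]{leftmargin=2.4em}

\title[Comparability and mutual triviality]{Comparability and mutual triviality\\ in the random $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Miller proved that passing from a Martin-L\"of random real $X$ to an upper bound $Y$ in the $K$-degrees gains no
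compressive power. We show that it loses no information either, unless $X$ comes close to computing Chaitin's
$\Omega$: for all $r$,
\[
 \min\{K^Y(X\rest r),\,K^X(\Omega\rest r)\}\le K^Y(r)+O(1).
\]
If $X$ is $2$-random, Demuth random or superlow, it follows that $X$ and $Y$ are $K$-trivial relative to each
other. The upper cone of such a real lies in a single LR-degree, and all its members have the same level of
randomness. Thus Miller's conjecture that $2$-random reals are $K$-maximal, recently refuted by Liu, is true up to
van Lambalgen equivalence. Two $2$-random reals that are not LR-equivalent have no common upper bound. We also
show that if $X$ is random and $K(Y\rest n)-K(X\rest n)\to\infty$, then $K^X(\Omega\rest r)\le K(r)+O(1)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The relation $X\leK Y$ of Downey, Hirschfeldt and LaForte \cite{DHL} holds when
$K(X\rest n)\le K(Y\rest n)+O(1)$. It was introduced as a way of saying that $Y$ is at least as random as $X$.
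It compares two sequences of numbers and provides no procedure for passing from one real to the other.
For random $X$ it is nevertheless known to restrict information in one direction. Miller and Yu \cite{MY} showed
that every real that is random relative to $X$ is then random relative to $Y$. They deduced that $n$-randomness
is closed upward, and that the halves of a random real are \emph{incompatible}, that is, have no common upper
bound. Miller \cite{Mi} proved that $K^X\le K^Y+O(1)$ and that the upper cone of a $2$-random real is countable,
and he conjectured that $2$-random degrees are maximal. Wang \cite{W} showed that upper bounds of nearly random
reals also contain almost nothing new, used this to study incompatibility, and asked about the structure of the
upper cones of highly random degrees \cite[(P8)]{W}.

These results say that nothing is gained on the way up. They leave open how much can be lost. This matters for
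the meaning of $\leK$, because a random real becomes more random precisely by being a weaker oracle. The known
constructions of comparable random reals point in opposite directions. Miller and Yu \cite{MY2} found continuum
many random reals below each random real, and for all but countably many of them information is lost.
Liu \cite{Liu} refuted Miller's conjecture by finding, above each random real, a strictly larger one in the same
truth-table degree. We show that information can be lost only when the lower real nearly computes $\Omega$.
Write $X\ll_KY$ if $K(Y\rest n)-K(X\rest n)\to\infty$.

\begin{theorem}\label{thm:main}
Let $X$ be Martin-L\"of random and let $X\leK Y$. Then there is $c$ such that for all $r$
\[
 \min\{K^Y(X\rest r),\ K^X(\Omega\rest r)\}\ \le\ K^Y(r)+c .
\]
If $X\ll_KY$, then $K^X(\Omega\rest r)\le K^Y(r)+O(1)$ for all $r$.
\end{theorem}

Nothing is assumed about how $Y$ is obtained from $X$.

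\smallskip
\noindent\textbf{Results.}
In Section~\ref{sec:cones} we call a real \emph{far from $\Omega$} if it satisfies a weak condition that excludes the
second alternative. The condition holds for all $2$-random, all Demuth random and all superlow reals.
Theorem~\ref{thm:main} has the following consequences.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Mutual triviality} (Theorem~\ref{thm:mutual}). If $X$ is random and far from $\Omega$, and $X\leK Y$,
then $K^X$, $K^Y$ and $K^{X\oplus Y}$ agree up to a constant. So Miller's conjecture holds once reals of the same
van Lambalgen degree are identified.
\item \emph{Upper cones} (Corollary~\ref{cor:cones}). For such $X$ and $Y$ and every $n$, $X$ is $n$-random if and
only if $Y$ is. In particular, from $2$-randomness on, $\leK$ never places a real below one of a higher level of
randomness. The upper cone of $X$ is countable, even if $X$ is not $2$-random.
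\item \emph{Compatibility} (Corollary~\ref{cor:comp}). Two $2$-random reals are incompatible unless each is
$K$-trivial relative to the other. So each is compatible with only countably many others. Deleting the bits in an
infinite, co-infinite computable set, however sparse, produces an incompatible real.
\item \emph{Lower bounds} (Corollary~\ref{cor:lower}). A random real $X$ that lies below both halves of a random
real satisfies $K^X(\Omega\rest r)\le K(r)+O(1)$.
\item \emph{Sharpness} (Remark~\ref{rem:sharp}). The second alternative cannot be omitted, and relative
$K$-triviality cannot be replaced by Turing reducibility.
\end{enumerate}
The lower real is random throughout. We do not settle Question~9.8 of Miller and Nies \cite{MN}, which asks
whether every real has a random upper bound.

The proof starts from a familiar device: a length can carry a message about a prefix, as it does in
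\cite{MY,Mi} and in the announced lengths of \cite[Section~10]{W}. If $Y\rest n$ is followed by a run of zeros whose
length is computable from $Y\rest n$, then $X$ must be simple at the end of the run, and a description of that
prefix of $X$ also gives the length of the run. A random real has only short runs, so the message is a mere
\emph{colour} of $Y\rest n$. Section~\ref{sec:align} shows that $X\rest n$ usually leaves very few candidates for
$Y\rest n$. Section~\ref{sec:colour} constructs colourings that separate the candidates, whatever these turn out to
be. Section~\ref{sec:runs} shows that enough runs occur at usable lengths, and Section~\ref{sec:proof} combines
the resulting descriptions. The case distinction according to whether a computation outlasts the approximation to
$\Omega$ is in the spirit of Stephan \cite{St} and of Hirschfeldt, Nies and Stephan \cite{HNS}.

\section{Preliminaries}\label{sec:prelim}

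Fix a universal prefix-free oracle machine $U$. Let $K^Z$ be the complexity it defines with oracle $Z$, and
$K=K^\emptyset$. In $K^Z_s$ only computations that halt within $s$ steps are counted. Logarithms are binary,
$\lambda$ is the uniform measure on $\cs$, and randomness is Martin-L\"of randomness. We fix a computable
increasing sequence of positive rationals $\Omega_s$ converging to $\Omega$. The random reals are closed upward
under $\leK$, by the Levin--Schnorr theorem.

We write $X\le_{LR}Y$ if every $Y$-random real is $X$-random, and $X\le_{vL}Y$ if $Y\oplus Z$ is random whenever
$X\oplus Z$ is. For random $X,Y$, van Lambalgen's theorem gives $X\le_{vL}Y$ iff $Y\le_{LR}X$. A real $A$ is
\emph{$K$-trivial relative to $B$} if $K^B(A\rest n)\le K^B(n)+O(1)$. We use four known facts; see \cite{DH} for the
first two and for general background.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
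\item \emph{Coding theorem.} If $\mu\ge0$ is a function on strings, lower semicomputable relative to $Z$, and
$\sum_\sigma\mu(\sigma)<\infty$, then $K^Z(\sigma)\le-\log\mu(\sigma)+O(1)$.
\item \emph{Integral tests.} If the functions $u_i:\cs\to[0,\infty]$ are uniformly lower semicomputable and
$\sum_i\int u_i\,d\lambda<\infty$, then $\sum_iu_i(Z)<\infty$ for every random $Z$. In particular $u_i(Z)\to0$.
\item (Miller \cite{Mi}) If $X$ is random and $X\leK Y$, then $K^X(\sigma)\le K^Y(\sigma)+O(1)$ for all $\sigma$.
\item (Nies, in part with Hirschfeldt \cite{Ni}; relativized) If $A$ is $K$-trivial relative to $B$, then
$K^B(\sigma)\le K^{A\oplus B}(\sigma)+O(1)$ for all $\sigma$, and $(A\oplus B)'\equiv_TB'$.
\end{enumerate}

\begin{lemma}\label{lem:pad}
If $K(\sigma)\le k$, then $K(\sigma,k)\le k+O(1)$.
\end{lemma}
\begin{proof}
The set of such pairs is c.e., and $\sum_\sigma\sum_{k\ge K(\sigma)}2^{-k}\le2$. Apply (F1).
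\end{proof}

\section{Blocks and links}\label{sec:blocks}

To each $m\ge1$ we attach a block of lengths. All the parameters below are computable from $m$, and we usually
omit $m$ from the notation. Put $Q=2^{10m}$, $J=2^mQ$ and $D_0=1$, and for $j<J$ put
\[
 \Delta_j=2^mJD_j,\qquad H_j=2^{\Delta_j^3},\qquad W_j=2^{2mH_j},\qquad D_{j+1}=JW_j .
\]
Let $W=W_{J-1}$. Starting from $e_0=0$, let $e_m$ be the least integer $e>e_{m-1}$ for which the numbers
\[
 q=2^{-e},\qquad N=q^{-3},\qquad g=6e+4
\]
satisfy
\begin{equation}\label{eq:par}
 2W^2\le2^{-m}N\qquad\text{and}\qquad W\bigl(g+(g+1)qQN\bigr)\le2^{-m}N .
\end{equation}
Both inequalities hold for all large $e$. The \emph{$m$-th block} is the interval of integers $I=I_m=[N,2N)$.
Note that $2^{g/2}=4N$, that $m$, $g$ and $\log W$ are less than $N$, and that the intervals $(H_j,2H_j]$ are
pairwise disjoint. The intervals $[N,3N)$ belonging to different $m$ are also disjoint, so any number in $[N,3N)$
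determines $m$.

A \emph{link} of length $n$ is a pair $\ell=(\rho,\tau)$ of strings of length $n$; we write $|\ell|=n$ and call
$\rho$ the \emph{source} of $\ell$. Its \emph{truncation} to length $n'\le n$ is $(\rho\rest n',\tau\rest n')$.

An \emph{$m$-stage} is a number $s$ such that $s=0$ or
$\lfloor2^m\Omega_s\rfloor\ne\lfloor2^m\Omega_{s-1}\rfloor$. There are at most $2^m$ of them. Let $s_m$ be the
last one. Then $\Omega\rest m$ is computable from $m$ and any $s\ge s_m$.

\begin{definition}
The number $m$ is \emph{early} for a pair of reals $X,Y$ if $K^X_{s_m}(Y\rest2N)\le m$.
\end{definition}

\section{Alignment}\label{sec:align}

If $m$ is early, then $X$ narrows $Y\rest2N$ down to $2^m$ candidates, but to do so it may read far beyond the
block. We show that at most lengths $n\in I$ the prefix $X\rest n$ already leaves few candidates for $Y\rest n$.
It is essential that their average number $Q$ was fixed before $q$ and $N$.

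\begin{proposition}\label{prop:align}
There are uniformly c.e.\ sets $L_m$ of links with lengths in $I_m$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{\ell\in L_m}2^{-|\ell|}\le QN$;
\item if $X$ is random and $X\leK Y$, then for every sufficiently large early $m$ we have
$(X\rest n,Y\rest n)\in L_m$ for all but at most $qQN$ of the lengths $n\in I_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $m$ and an $m$-stage $s$. The construction in Steps 1--3 is uniform in both. Let
\[
 S=\{(Z,\upsilon)\in\cs\times2^{2N}:\ K^Z_s(\upsilon)\le m\},
\]
a computable clopen set. Let $\nu$ be the product of $\lambda$ and counting measure, restricted to $S$.
For $w=(Z,\upsilon)\in S$ and $n\in I$ let $w_n$ be the link $(Z\rest n,\upsilon\rest n)$. For a link $\ell$ of length
$n\in I$ put
\[
 [\ell]=\{w\in S:w_n=\ell\},\qquad \theta(\ell)=2^n\nu[\ell],\qquad f(\ell)=1/\max\{\theta(\ell),q\}.
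\]
By Kraft's inequality each $Z$ occurs in at most $2^m$ points of $S$. Hence
\begin{equation}\label{eq:mass}
 \nu(S)\le2^m\qquad\text{and}\qquad\sum_\tau\theta(\rho,\tau)\le2^m\quad\text{for every }\rho .
\end{equation}
Put $A=32^m$, $F(w)=\sum_{n\in I}f(w_n)$ and $G=\{w\in S:F(w)<AN\}$.

\emph{Step 1: a sparse set of strings.} For a set $R$ of strings with lengths in $I$, and for $w=(Z,\upsilon)\in S$
and $|\rho|\in I$, let
\[
 F_R(w)=\sum_{n\in I,\ \upsilon\rest n\in R}f(w_n),\qquad
 h(\rho)=\sum_{\tau\in R,\ |\tau|=|\rho|}\theta(\rho,\tau)f(\rho,\tau).
\]
We claim that $R$ can be chosen so that
\begin{align}
 \sum_{\tau\in R}2^{-|\tau|}&\le4q^2N,\label{eq:R1}\\
 \nu\{w\in S\setminus G:\ F_R(w)<q^2F(w)/2\}&\le16\cdot2^m/A,\label{eq:R2}\\
 \sum_{|\rho|\in I}2^{-|\rho|}\max\{h(\rho)-1,0\}&\le4\cdot4^mq^2N.\label{eq:R3}
\end{align}
Put each string into $R$ independently with probability $q^2$. It suffices to show that each left side has
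expectation at most a quarter of the right side; then by Markov's inequality each inequality fails with
probability at most $1/4$.

For \eqref{eq:R1} this is clear. For a fixed $w\notin G$, the variable $F_R(w)$ has mean $q^2F(w)$, and its variance
is at most $qF(w)$ because $f\le1/q$. By Chebyshev's inequality it is below half its mean with probability at most
$4/(q^3F(w))\le4/A$. Together with \eqref{eq:mass} this deals with \eqref{eq:R2}.
For \eqref{eq:R3}, fix $\rho$ and let $a_\tau=\theta(\rho,\tau)f(\rho,\tau)$. Then $0\le a_\tau\le1$ and
$\sum_\tau a_\tau\le2^m/q$. The sum of $a_\tau a_{\tau'}$ over ordered pairs of distinct $\tau,\tau'\in R$ is
nonnegative and is at least $h(\rho)^2-h(\rho)\ge h(\rho)-1$. Its expectation is at most
$(q^2\sum_\tau a_\tau)^2\le4^mq^2$. This proves the claim.

All the quantities involved are rationals computable from $m$, $s$ and $R$. So a suitable $R=R_{m,s}$ is found by
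search.

\emph{Step 2: most points that respect $R$ lie in $G$.} Let $\Pi$ be the c.e.\ set of strings $\rho$ with
$|\rho|\in I$ and $K(\rho)\le|\rho|+\log(q^2N)+3m$. By Kraft's inequality,
$\sum_{\rho\in\Pi}2^{-|\rho|}\le8^mq^2N$. Let
\[
 V=\{(Z,\upsilon)\in S:\ \text{for all }n\in I,\text{ if }\upsilon\rest n\in R\text{ then }Z\rest n\in\Pi\}.
\]
This set is effectively open. By \eqref{eq:R3},
\[
 \int_VF_R\,d\nu\le\sum_{\rho\in\Pi}2^{-|\rho|}h(\rho)\le8^mq^2N+4\cdot4^mq^2N\le5\cdot8^mq^2N .
\]
A point of $V\setminus G$ either belongs to the set in \eqref{eq:R2} or has $F_R\ge q^2AN/2$. Therefore
\[
 \nu(V\setminus G)\le(16\cdot2^m+10\cdot8^m)/A\le26\cdot4^{-m}.
\]

\emph{Step 3: the links.} Call a link $\ell$ with length in $I$ \emph{poor} if
$\nu(G\cap[\ell])<8^{-m}\nu[\ell]$. Let $P$ be the set of $w\in G$ such that some $w_n$ is poor. The sets $[\ell]$,
for the poor links $\ell$ with no poor proper truncation, are pairwise disjoint. So
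$\nu(P)\le8^{-m}\nu(S)\le4^{-m}$.

Let $L_{m,s}$ consist of the links $\ell$ with length in $I$ that are not poor and have $\theta(\ell)\ge q$. For
these, $2^{-|\ell|}=f(\ell)\nu[\ell]\le8^mf(\ell)\nu(G\cap[\ell])$. Hence
\[
 \sum_{\ell\in L_{m,s}}2^{-|\ell|}\le8^m\int_GF\,d\nu\le8^m2^mAN=2^{9m}N .
\]
Let $L_m$ be the union of the $L_{m,s}$ over all $m$-stages $s$. Then (a) holds.

\emph{Step 4: proof of \textup{(b)}.} Give each $\tau\in R_{m,s}$ the weight $4^{-m}2^{-|\tau|}/(q^2N)$. By
\eqref{eq:R1} the total weight, over all $m$ and all $m$-stages $s$, is finite. So (F1) gives
$K(\tau)\le|\tau|+\log(q^2N)+2m+O(1)$ for $\tau\in R_{m,s}$, with an absolute constant. Since $X\leK Y$, for all
large $m$ and all $m$-stages $s$, $Y\rest n\in R_{m,s}$ implies $X\rest n\in\Pi$.

Let $E_m$ be the class of all $Z$ such that, for some $m$-stage $s$ and some $\upsilon$, the point $(Z,\upsilon)$
lies in the set $(V\setminus G)\cup P$ of stage $s$. These classes are uniformly $\Sigma^0_1$, and
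$\lambda(E_m)\le2^m\cdot27\cdot4^{-m}$. By (F2), $X\notin E_m$ for all large $m$.

Now let $m$ be large and early, take $s=s_m$, and let $w=(X,Y\rest2N)$. Then $w\in S$ because $m$ is early, and
$w\in V$ by the first paragraph of this step. As $X\notin E_m$, we get $w\in G\setminus P$. So if
$w_n\notin L_{m,s}$, then $\theta(w_n)<q$ and $f(w_n)=1/q$. Since $F(w)<AN$, this happens for at most
$qAN\le qQN$ lengths $n$.
\end{proof}

\section{Colourings}\label{sec:colour}

We want to colour strings so that links with a common source end in different colours. The colouring has to be
computable, so it cannot wait for the enumeration of $L_m$. It will therefore be chosen to work for all sets of
links of a certain kind. There are few enough of these sets because a set of links can be described cheaply from
its truncations.

Fix $m$, $n\in I$ and $j<J$. A set $\Lambda$ of links of length $n$ is \emph{$j$-admissible} if
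\begin{enumerate}[label=(\roman*)]
\item for each $0\le i\le g$, its members have at most $J2^{n-i/2}$ distinct truncations to length $n-i$;
\item no string is the source of more than $D_j$ members.
\end{enumerate}
Given a function $\chi$ on $2^n$ and any set $\Lambda$ of links of length $n$, call $\tau$ \emph{confused in
$\Lambda$} if there are $(\rho,\tau),(\rho,\tau')\in\Lambda$ with $\tau'\ne\tau$ and $\chi(\tau')=\chi(\tau)$.

\begin{lemma}\label{lem:colour}
From $n$ and $j$ one can compute a function $\chi_{n,j}:2^n\to\{H_j+1,\dots,2H_j\}$ such that, for every
$j$-admissible $\Lambda$, at most $2\cdot2^{n-m}$ strings are confused in $\Lambda$.
\end{lemma}
\begin{proof}
We first count the admissible sets. Let $\Lambda_i$ be the set of truncations to length $n-i$. The set $\Lambda_g$
consists of at most $J2^{n-g/2}=J2^n/(4N)$ links, out of fewer than $2^{4N}$. So there are at most $2^{J2^n}$
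choices for it. A link has four extensions by one step, so given $\Lambda_i$ there are at most $2^{4J2^{n-i/2}}$
choices for $\Lambda_{i-1}$. As $1+4\sum_{i\ge1}2^{-i/2}<11$, there are at most $2^{11J2^n}$ admissible sets.

Fix one, and write $\Delta=\Delta_j$ and $H=H_j$. Call distinct $\tau,\tau'\in2^n$ \emph{neighbours} if
$(\rho,\tau),(\rho,\tau')\in\Lambda$ for some $\rho$. The degrees in this graph sum to at most
$|\Lambda|D_j\le JD_j2^n$. So at most $2^{n-m}$ vertices have degree greater than $\Delta$. Call the other vertices
\emph{small}.

Choose the colours independently and uniformly, revealing them in a fixed order in which the small vertices come
last. A \emph{repeat} is a small vertex that receives the colour of an earlier neighbour. Given the earlier
colours, a small vertex is a repeat with probability at most $\Delta/H\le2^{-\Delta^3/2}$. Put
$t=2^{n-m}/(2\Delta)$. Taking a union over sets of $\lceil t\rceil$ vertices, the probability of at least $t$
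repeats is at most
\[
 2^{2^n}2^{-t\Delta^3/2}\le2^{-12J2^n},
\]
because $t\Delta^3/2=2^{n-m}\Delta^2/4\ge J2^n\Delta/4\ge13J2^n$. So some colouring has fewer than $t$ repeats
for every admissible set.

A confused small vertex is a repeat or a neighbour of a repeat. Under this colouring there are therefore at most
$(\Delta+1)t\le2^{n-m}$ of them, and at most $2\cdot2^{n-m}$ confused vertices in all. The property in the lemma is
decidable, so a colouring that has it is found by search.
\end{proof}

\section{Runs of zeros}\label{sec:runs}

For $n\in I_m$, $j<J$ and a real $Z$, put $d_{n,j}(Z)=m\,\chi_{n,j}(Z\rest n)$ and
\[
 \xi_{n,j}(Z)=\begin{cases}2^{d_{n,j}(Z)}&\text{if $Z\rest n$ is followed in $Z$ by at least $d_{n,j}(Z)$ zeros},\\
 0&\text{otherwise.}\end{cases}
\]
Then $\xi_{n,j}$ depends only on the first $n+\log W$ bits, and
\begin{equation}\label{eq:xi}
 0\le\xi_{n,j}\le W_j\le W,\qquad\int_{Z\succ\tau}\xi_{n,j}(Z)\,d\lambda=2^{-n}\quad\text{for every }\tau\in2^n .
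\end{equation}

A link of length $n\in I_m$ is \emph{regular} if its truncations to the lengths $n-g,\dots,n$ all belong to $L_m$.
Fix a computable enumeration of the regular links without repetitions. The \emph{rank} of a regular link is its
position $1,2,\dots$ in this enumeration among the regular links with the same source.

\begin{definition}
The pair $(n,j)$ is \emph{good} for $X,Y$ if $(X\rest n,Y\rest n)$ is regular and is the first regular link
$(X\rest n,\tau)$ in the enumeration with $\chi_{n,j}(\tau)=\chi_{n,j}(Y\rest n)$.
\end{definition}

At a good pair, $Y\rest n$ can be computed from $X\rest n$ and its colour. The runs are rare, however, and we have
to exclude that they occur mainly at pairs that are not good. This is the purpose of the $J$ scales. At scale $j$
the colouring handles ranks up to $D_j$, and sources with ranks beyond $D_{j+1}$ are much rarer than the runs. The
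ranks in between are not controlled, but a link has such a rank for at most one $j$.

\begin{proposition}\label{prop:runs}
Let $X$ be random and $X\leK Y$. For every sufficiently large early $m$,
\[
 \sum_{(n,j)\ \mathrm{good}}\xi_{n,j}(Y)\ \ge\ NJ/2,
\]
where $n$ ranges over $I_m$ and $j<J$.
\end{proposition}
\begin{proof}
Recall that $Y$ is random. Below, $o(1)$ refers to $m\to\infty$.

\emph{The sum over all pairs.} Let $T_m=(NJ)^{-1}\sum_{n,j}\xi_{n,j}$. By \eqref{eq:xi} it has mean $1$. The
variables $\xi_{n,j}$ and $\xi_{n',j'}$ are uncorrelated if $|n-n'|\ge\log W$, and their covariance is always at
most $W$. So
\[
 \int(T_m-1)^2\,d\lambda\le\frac{NJ\cdot2J\log W\cdot W}{(NJ)^2}\le\frac{2W^2}{N}\le2^{-m}.
\]
By (F2), $T_m(Y)=1+o(1)$. It remains to show that the pairs that are not good contribute $o(1)$ to $T_m(Y)$.

Let $\Lambda_{n,j}$ be the set of regular links of length $n$ and rank at most $D_j$. For $\tau\in2^n$ call
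$(\tau,j)$ \emph{spoiled} if some regular link $(\rho,\tau)$ has rank in $(D_j,D_{j+1}]$, or if $\tau$ is confused
in $\Lambda_{n,j}$ under $\chi_{n,j}$. This is a c.e.\ property. A pair $(n,j)$ that is not good falls under one of
three cases:
\begin{enumerate}[label=(\arabic*)]
\item $(X\rest n,Y\rest n)$ is not regular;
\item $X\rest n$ is the source of more than $D_{j+1}$ regular links;
\item $(Y\rest n,j)$ is spoiled.
\end{enumerate}
Indeed, if none applies, then $(X\rest n,Y\rest n)\in\Lambda_{n,j}$. All earlier regular links with this source are
in $\Lambda_{n,j}$ too, and they have other colours since $Y\rest n$ is not confused.

\emph{Case \textup{(1)}.} By Proposition~\ref{prop:align}(b) this concerns at most $g+(g+1)qQN$ lengths. By
\eqref{eq:par} and \eqref{eq:xi} the contribution is at most $2^{-m}$.

\emph{Case \textup{(2)}.} Let $u_m(Z)$ be the sum of $W_j/(NJ)$ over the pairs $(n,j)$ for which $Z\rest n$ is the
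source of more than $D_{j+1}$ regular links. The contribution is at most $u_m(X)$. The functions $u_m$ are
uniformly lower semicomputable, and by Proposition~\ref{prop:align}(a)
\[
 \int u_m\,d\lambda\le\frac1{NJ}\sum_{j<J}W_j\frac{QN}{D_{j+1}}=\frac QJ=2^{-m}.
\]
So $u_m(X)=o(1)$ by (F2).

\emph{Case \textup{(3)}.} Let $v_m(Z)$ be the sum of $\xi_{n,j}(Z)/(NJ)$ over the pairs $(n,j)$ for which
$(Z\rest n,j)$ is spoiled. The contribution is $v_m(Y)$. These functions are uniformly lower semicomputable, and by
\eqref{eq:xi}
\[
 \int v_m\,d\lambda=\frac1{NJ}\sum_{(\tau,j)\ \mathrm{spoiled}}2^{-|\tau|}.
\]
The pairs spoiled for the first reason add at most $QN=2^{-m}NJ$ to the last sum, since each regular link accounts
for at most one of them. For the second reason, call $n\in I$ \emph{heavy} if, for some $0\le i\le g$, the set $L_m$
has more than $J2^{n-i/2}$ links of length $n-i$. By Proposition~\ref{prop:align}(a), a given $i$ witnesses this for
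at most $QN/(J2^{i/2})$ lengths $n$. So at most $4\cdot2^{-m}N$ lengths are heavy, and they add at most
$4\cdot2^{-m}NJ$. If $n$ is not heavy, then $\Lambda_{n,j}$ is $j$-admissible for every $j$. By
Lemma~\ref{lem:colour} these lengths add at most $2\cdot2^{-m}NJ$. Altogether $\int v_m\,d\lambda\le7\cdot2^{-m}$,
and $v_m(Y)=o(1)$ by (F2).
\end{proof}

\section{Recovering the lower real}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b$ be an integer, possibly negative, such that $K(X\rest n)\le K(Y\rest n)+b$ for all large $n$. The constants
in $O(1)$ below may depend on $X$ and $Y$, but not on $b$ or $r$. It is enough to treat large $r$; how large may
depend on $b$.

Fix a computable bijection $\langle\cdot,\cdot\rangle$ from $\omega^2$ to the positive integers with
$\langle r,u\rangle\ge\max\{r,u\}$. Given $r$, let $\kappa=K^Y(r)$, let $u$ be the use of a shortest
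$U^Y$-program for $r$, and put $m=\langle r,u\rangle$. Then $\kappa\le2\log m+O(1)$.

\emph{Case 1: $m$ is not early.} With oracle $Y$, the program for $r$ yields $u$, then $m$, and then $Y\rest2N$.
By (F3), $Y\rest2N$ has a $U^X$-program of length at most $\kappa+O(1)\le m$. Since $m$ is not early, this program
runs for more than $s_m$ steps. The length of its output determines $m$ and $r$, and its running time then
determines $\Omega\rest m$. Hence
\begin{equation}\label{eq:late}
 K^X(\Omega\rest r)\le\kappa+O(1).
\end{equation}

\emph{Case 2: $m$ is early.} We show in three steps that
\begin{equation}\label{eq:early}
 K^Y(X\rest r)\le\kappa+b+O(1).
\end{equation}

\emph{Step 1: $K(Y\rest n)\le n+\log N+\kappa+O(1)$ for $n\in I_m$.} For any $m'=\langle r',u'\rangle$ and any
string $\tau$ with $|\tau|\in I_{m'}$, give $\tau$ the weight
\[
 \frac{2^{-|\tau|}}{|I_{m'}|}\sum\bigl\{2^{-|\pi|}:\ U^\tau(\pi)\text{ halts with output $r'$ and use exactly $u'$}\bigr\}.
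\]
Since $u'\le m'\le|\tau|$, the total weight is at most
$\int\sum_{\pi\in\operatorname{dom}U^Z}2^{-|\pi|}\,d\lambda(Z)\le1$. The weight of $Y\rest n$ is at least
$2^{-n-\kappa}/N$. Apply (F1).

\emph{Step 2: if $(n,j)$ is good and $\xi_{n,j}(Y)>0$, then}
\begin{equation}\label{eq:triple}
 K(X\rest n,\,Y\rest n,\,j)\le n+\log(NJ)+\kappa+b+O(1).
\end{equation}
Let $d=d_{n,j}(Y)$. The string $Y\rest(n+d)$ is $Y\rest n$ followed by $d$ zeros, so it is computable from
$Y\rest n$ and $\log J$ further bits giving $j$. By Step~1 there is an integer constant $c_1$ such that
\[
 K(X\rest(n+d))\le k,\qquad\text{where }k=n+\log(NJ)+\kappa+b+c_1 .
\]
As $r$ is large, $|\kappa+b+c_1|<m/2$. The triple in \eqref{eq:triple} is now computable from $X\rest(n+d)$ and $k$,
by the following fixed procedure. The length $n+d\in[N,3N)$ gives $m$. The number $n$ is the only integer
congruent to $n+d$ modulo $m$ at distance less than $m/2$ from $k-\log(NJ)$. This gives $X\rest n$, the colour
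$d/m$, and the unique $j$ with $H_j<d/m\le2H_j$. Finally, enumerate the regular links with source $X\rest n$ until
one ends in a string of colour $d/m$. That string is $Y\rest n$, because $(n,j)$ is good. So \eqref{eq:triple}
follows from Lemma~\ref{lem:pad}.

\emph{Step 3: summing over the runs.} For a real $Z$ and a nonempty string $\sigma$ let
\[
 \mu^Z(\sigma)=\sum_{n,j}2^n\,\xi_{n,j}(Z)\sum_{\rho\in2^n,\ \rho\succeq\sigma}2^{-K(\rho,\,Z\rest n,\,j)},
\]
where $(n,j)$ ranges over the pairs belonging to the block $I_{|\sigma|}$. These functions of $Z$ are uniformly
lower semicomputable. By \eqref{eq:xi},
\[
 \sum_\sigma\int\mu^Z(\sigma)\,d\lambda(Z)\le\sum_{\rho,\tau,j}2^{-K(\rho,\tau,j)}\le1 .
\]
As $Y$ is random, (F2) gives $\sum_\sigma\mu^Y(\sigma)<\infty$, and then (F1) gives
$K^Y(\sigma)\le-\log\mu^Y(\sigma)+O(1)$. By \eqref{eq:triple} and Proposition~\ref{prop:runs},
\[
 \mu^Y(X\rest m)\ \ge\ \frac{2^{-\kappa-b-O(1)}}{NJ}\sum_{(n,j)\ \mathrm{good}}\xi_{n,j}(Y)\ \ge\ 2^{-\kappa-b-O(1)} .
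\]
Since $X\rest r$ is computable from $X\rest m$, this proves \eqref{eq:early}.

The first assertion of the theorem follows from \eqref{eq:late} and \eqref{eq:early}. If $X\ll_KY$, then $b$ can be
any integer. We always have $K^Y(X\rest r)\ge\kappa-O(1)$, so for sufficiently negative $b$ the inequality
\eqref{eq:early} is impossible. Then Case~1 applies to all large $r$.
\end{proof}

\section{Upper cones and compatibility}\label{sec:cones}

\begin{definition}
A real $X$ is \emph{far from $\Omega$} if there is a computable strictly increasing function $\varphi$ such that
$K^X(\Omega\rest\varphi(r))-K(r)\to\infty$.
\end{definition}

\begin{lemma}\label{lem:far}
The following reals are far from $\Omega$: \textup{(a)} the $2$-random reals; \textup{(b)} the two halves of
$\Omega$; \textup{(c)} the Demuth random reals; \textup{(d)} the superlow reals.
\end{lemma}
\begin{proof}
In each case we find $\varphi$ with $K^X(\Omega\rest\varphi(r))\ge r-O(1)$.

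(a), (b) By van Lambalgen's theorem, $\Omega$ is random relative to any $2$-random real, and each half of $\Omega$ is
random relative to the other. Take $\varphi(r)=r$ and $\varphi(r)=2r$ respectively.

(c) By (F1), $\int2^{-K^Z(\sigma)}d\lambda(Z)\le2^{-K(\sigma)+O(1)}$. So for a suitable constant $c$ the class
$\{Z:K^Z(\Omega\rest(2r+c))\le r\}$ has measure at most $2^{-r}$. It is $\Sigma^0_1$, with an index that can be
approximated with at most $2^{2r+c}$ changes. These classes form a Demuth test, so $X$ lies in only finitely many.

(d) Let $\sigma_r$ be the first string of length $r$ with $K^X(\sigma_r)\ge r$. It is obtained from $X'$ by a
truth-table reduction. As $X'\le_{tt}\emptyset'\le_{wtt}\Omega$, it is computable from $\Omega\rest\varphi(r)$ for
some computable strictly increasing $\varphi$.
\end{proof}

\begin{theorem}[Mutual triviality]\label{thm:mutual}
Let $X$ be random and far from $\Omega$, and let $X\leK Y$. Then for all strings $\sigma$
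\[
 K^X(\sigma)=K^Y(\sigma)\pm O(1)=K^{X\oplus Y}(\sigma)\pm O(1).
\]
Each of $X,Y$ is $K$-trivial relative to the other, and $X\equiv_{LR}Y$, $X\equiv_{vL}Y$ and $X'\equiv_TY'$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} at the lengths $\varphi(r)$. We have
$K^Y(\varphi(r))\le K^Y(r)+O(1)\le K(r)+O(1)$, so the second alternative fails for all large $r$. Hence
$K^Y(X\rest r)\le K^Y(X\rest\varphi(r))+O(1)\le K^Y(r)+O(1)$; that is, $X$ is $K$-trivial relative to $Y$.
By (F4) and (F3), up to additive constants,
\[
 K^Y\le K^{X\oplus Y}\le K^X\le K^Y .
\]
It follows that $K^X(Y\rest n)\le K^Y(Y\rest n)+O(1)\le K^Y(n)+O(1)\le K^X(n)+O(1)$, so $Y$ is $K$-trivial relative
to $X$. The three equivalences follow from the relativized Levin--Schnorr theorem, van Lambalgen's theorem and
(F4), in this order.
\end{proof}

\begin{corollary}\label{cor:cones}
Let $X$ be random and far from $\Omega$.
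\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $Y\ge_KX$ is computable in $X'$, so the upper cone of $X$ is countable.
\item If $Y\ge_KX$ and $n\ge1$, then $X$ is $n$-random iff $Y$ is $n$-random.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) is immediate. For (b) let $n\ge2$. By the Ku\v cera--G\'acs theorem there is a random
$Z\equiv_T\emptyset^{(n-1)}$. A real is then $n$-random iff its join with $Z$ is random, and $X\equiv_{vL}Y$.
\end{proof}

For $2$-random $X$ the countability in (a) is Miller's theorem \cite{Mi}. Here it also applies to the halves of
$\Omega$, which are $\Delta^0_2$. So a countable upper cone does not characterize $2$-randomness among the random
reals. In (b) the upward implication is due to Miller and Yu \cite{MY}; the new part is the downward one.

\begin{corollary}\label{cor:comp}
Let $X_0,X_1$ be random reals with a common upper bound, and let $X_0$ be far from $\Omega$.
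\begin{enumerate}[label=\textup{(\alph*)}]
\item $K^{X_1}\le K^{X_0}+O(1)$, and so $X_0\le_{LR}X_1$.
\item If $X_1$ is also far from $\Omega$, then each of $X_0,X_1$ is $K$-trivial relative to the other. For a given
$X_0$ there are only countably many such $X_1$.
\item $X_1$ is not obtained from $X_0$ by deleting the bits in an infinite, co-infinite computable set.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) If $Y$ is a common upper bound, then $K^{X_1}\le K^Y+O(1)\le K^{X_0}+O(1)$ by (F3) and
Theorem~\ref{thm:mutual}.

(b) By (a), $K^{X_0}$ and $K^{X_1}$ agree up to a constant. This gives mutual triviality as in the proof of
Theorem~\ref{thm:mutual}, and then $X_1\le_TX_0'$ by (F4).

(c) Such an $X_1$ is computable in $X_0$, hence far from $\Omega$. The deleted bits form a real that is random
relative to $X_1$. If $n_k$ is the least length containing $k$ deleted positions, then
$K^{X_1}(X_0\rest n_k)\ge k-O(1)$, whereas $K(n_k)\le2\log k+O(1)$. This contradicts (b).
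\end{proof}

Thus the graph of compatibility on the $2$-random reals has countable connected components. Every uncountable set
of $2$-random reals has an uncountable subset of pairwise incompatible reals, and no real has uncountably many
$2$-random predecessors. For $1$-random predecessors the last statement fails below every random real \cite{MY2}.

\begin{corollary}\label{cor:lower}
If $X$ and $Y_0\oplus Y_1$ are random and $X\leK Y_0,Y_1$, then $K^X(\Omega\rest r)\le K(r)+O(1)$.
\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{thm:main} gives infinitely many $r$ at which both $K^{Y_0}(X\rest r)$ and
$K^{Y_1}(X\rest r)$ are at most $K(r)+O(1)$. By \cite[Lemma~12.5]{W}, the randomness of $Y_0\oplus Y_1$ implies
$K(\sigma)\le a+9\log(a+2)+O(1)$ for all $\sigma$, where $a=K^{Y_0}(\sigma)+K^{Y_1}(\sigma)$. So
$K(X\rest r)=O(\log r)$ for these $r$, and $X$ is not random.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
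(1) The term $K^X(\Omega\rest r)$ in Theorem~\ref{thm:main} is needed for every random $Y$. By \cite{MY2} there are
continuum many random $X\leK Y$, and by (F4) only countably many of them are $K$-trivial relative to $Y$.

(2) The conclusion of Theorem~\ref{thm:mutual} cannot be strengthened to a Turing reduction in either direction;
compare Merkle and Stephan \cite{MS}. Let $X$ be $2$-random, let $B$ be a noncomputable $K$-trivial set, and let $Y$
be the symmetric difference of $X$ and $B$. Since $K^B=K\pm O(1)$, we have $X\equiv_KY$, so $Y$ is $2$-random too.
If one of the two computed the other, it would compute $B$. But $2$-random reals compute no noncomputable
$\Delta^0_2$ set.
\end{remark}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} gives a necessary condition for a random real to lie strongly below another real. We do not
know whether it is sufficient.

\begin{question}
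Suppose $X$ is random and $K^X(\Omega\rest r)\le K(r)+O(1)$. Is there $Y$ with $X\ll_KY$?
\end{question}

Corollary~\ref{cor:comp} reduces the study of the $2$-random $K$-degrees to that of countable structures, each
inside one LR-degree. It does not describe these structures.

\begin{question}
Is compatibility transitive on the $2$-random reals? Equivalently, are their upper cones directed?
\end{question}

\begin{question}
Does Theorem~\ref{thm:mutual} remain true if $X\leK Y$ is replaced by $C(X\rest n)\le C(Y\rest n)+O(1)$, where $C$
is plain complexity?
\end{question}

\end{document}
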